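\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof:}}{\strut\hfill$\Box$\medskip}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\title{Optimal regularity and a critical fee for the free boundaries of a regime-switching stock trading model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guan, Peng and Xu describe trading among long, flat and short positions in a hidden bull--bear market by a system of three degenerate parabolic variational inequalities. We split this system into two copies of one double obstacle problem. For all values of the parameters, we then determine where each of the four free boundaries is real analytic, where it is $C^\infty$ but not analytic, and where it has a corner. A critical transaction fee and the sign of an explicit constant decide which boundaries appear, and which vanish, in finite time. This sharpens the known smoothness and separation statements and gives their exact range of validity.

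\bigskip
\noindent{\bf Keywords.} free boundary problem; double obstacle problem; analyticity; regime-switching; stock trading

\bigskip
\noindent{\bf Mathematics Subject Classification.} 35R35; 35K87; 35K65; 91G80.
\end{abstract}

\section{Introduction}

The subject of this paper is the free boundary problem of Guan, Peng and Xu \cite{GPX} for a trader who cannot observe the state of the market. The underlying model is recalled in the Appendix.

Let $K\in(0,1)$ be the fee, and put $a=1-K$ and $b=1+K$. The value functions of the flat, long and short positions solve
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\min\{\PP v_0,\ b-(v_1-v_0),\ (v_0-v_{-1})-a\}=0,\\[1mm]
\min\{\PP v_1,\ (v_1-v_0)-a\}=0,\\[1mm]
\min\{\PP v_{-1},\ b-(v_0-v_{-1})\}=0\qquad\text{in }\Omega=(0,1)\times(0,\infty),\\[1mm]
(v_0,v_1,v_{-1})(p,0)=(0,a,-b).
\end{array}\right.
\end{equation}
Here $\PP=\p_t-\LL$ and $\LL=A\p_{pp}+B\p_p+c$, with
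\begin{gather*}
A=\kappa p^2(1-p)^2,\qquad B=\la_2(1-p)-\la_1p+\delta p(1-p),\qquad c=\delta(p-p_0),\\
\delta=\mu_1-\mu_2,\qquad \kappa=\frac{\delta^2}{2\sigma^2},\qquad p_0=\frac{\rho-\mu_2}{\delta}.
\end{gather*}
The constants satisfy $\mu_1>\rho>\mu_2$ and $\sigma,\la_1,\la_2>0$. The variable $t$ is the time to maturity, so working in $\Omega$ covers all horizons $T$ at once.

Dai, Zhang and Zhu \cite{DZZ} treat this market without short sales and reduce it to a double obstacle problem, as Dai and Yi \cite{DY} do for portfolio selection. In \cite{GPX}, the system \eqref{sys} is studied as a coupled problem. The main result there (Theorem 3.1; we refer throughout to the arXiv version) states that the four switching boundaries are strictly monotone, mutually separated and $C^\infty$ on $(0,T]$. It also gives lower bounds for the times at which the two entry boundaries leave $p=0$ and $p=1$. It does not decide whether they ever leave.

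Ha and Jeon \cite{HJ} recently studied a three-position pairs trading model with unequal fixed fees. They find corners where two free boundaries cross, and contrast this with the smoothness of the interior arcs in \cite{GPX}. The corners found below have a different origin, namely the degeneracy of $\LL$. Thompson \cite{Th} studies a critical fee in a related hidden Markov model with fixed costs and long-run criteria.

We obtain the following for \eqref{sys}, without any restriction on the parameters.
\begin{itemize}
\item The system decouples. One of the two resulting problems is that of \cite{DZZ}, so our results apply to that model too.
\item We give necessary and sufficient conditions for each entry boundary to appear, and for each exit boundary to vanish, in finite time. When an exit boundary vanishes, the separation stated in \cite{GPX} fails.
\item A boundary has a corner wherever it reaches or leaves $p=0$ or $p=1$, and is $C^\infty$ up to that corner. Hence the smoothness stated in \cite{GPX} holds only on the interior arcs.
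\item Each interior arc is real analytic except at the instant when its partner boundary appears or vanishes. At that instant it is $C^\infty$ and never analytic.
\item At $t=0$ the exit boundaries are $C^\infty$, but not analytic, functions of $\sqrt t$.
\end{itemize}
We do not decide whether the one-sided Taylor series at a corner converges.

Several tools are borrowed. The $C^\infty$ bootstrap is Schaeffer's \cite{Sch}. Analyticity for the classical Stefan problem is due to Friedman \cite{Fr}, and our proof uses the parameter trick of Angenent \cite{An}, as in \cite{PSS}. The decoupling is in the spirit of the layer decomposition of Guo and Tomecek \cite{GT}. The leading constant $0.6388\ldots$ at maturity is known from American options \cite{DHRW,LV}.

Section 2 decouples the system and studies the degenerate sides. Section 3 states and proves the main theorem.

We use the standard $W^{2,1}_q$ and Schauder estimates, maximum principles for strong solutions and Hopf's lemma \cite{LSU,Li}, and the Cauchy--Kovalevskaya and Holmgren theorems \cite{Ho}. Solutions of $\PP u=0$ are analytic in $p\in(0,1)$. So, by Holmgren's theorem, two solutions with the same Cauchy data on an analytic curve $p=s(t)$ agree on the horizontal segments issuing from it. We call this \emph{unique continuation}. The letters $C$ and $\theta$ denote large and small positive constants.

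\section{Decoupling by penalty approximation}

Let $\mathcal W$ be the class of functions that are bounded on $(0,1)\times[0,T]$ for every $T$ and lie in $W^{2,1}_{q,\rm loc}((0,1)\times[0,\infty))$ for every $q<\infty$. Since $B(0)>0>B(1)$, the function
\[
\Lambda=\frac{e^{Ct}}{p(1-p)}\qquad\text{satisfies}\qquad \PP\Lambda\ge1+\max|c|
\]
for large $C$. Subtracting small multiples of $\Lambda$ shows that the maximum principle holds for bounded functions with no condition on $p=0,1$. For bounded $f$, exhausting $(0,1)$ by compact intervals then gives a unique solution in $\mathcal W$ of $\PP v=f$, $v(\cdot,0)=0$.

Consider the double obstacle problem
\begin{equation}\label{dop}
a\le w\le b,\qquad \PP w\le0\ \text{ a.e. on }\{w>a\},\qquad \PP w\ge0\ \text{ a.e. on }\{w<b\}.
\end{equation}
Two solutions satisfy $\PP(w_1-w_2)\le0$ on $\{w_1>w_2\}$, so ordered initial data give ordered solutions. We write $w^+$ and $w^-$ for the solutions with initial values $a$ and $b$.

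There is a useful \emph{reflection}. The function $-w^-(1-p,t)$ is the $w^+$ of the problem in which $(\mu_1,\la_1)$ and $(\mu_2,\la_2)$ are interchanged and $(a,b)$ is replaced by $(-b,-a)$. In that problem $\delta$, $a$ and $b$ are negative. Both problems satisfy
\begin{equation}\label{signs}
a<b,\qquad \delta a>0,\qquad \delta b>0,\qquad 0<p_0<1,
\end{equation}
so in both $cw$ has the sign of $p-p_0$. Whatever we prove for $w^+$ under \eqref{signs} therefore has a mirror image for $w^-$.

We sometimes use the variable $x=\log\frac p{1-p}$, in which
\begin{equation}\label{logit}
\LL=\kappa\p_{xx}+\widetilde B\p_x+c,\qquad |\widetilde B|+|\widetilde B_x|\le\frac{C}{p(1-p)}.
\end{equation}

\begin{lemma}\label{lem:w}
Under \eqref{signs}, problem \eqref{dop} has a unique solution $w=w^+\in\mathcal W$ with $w(\cdot,0)=a$. There are constants $L$ and $C_T$ such that, with $d=\min\{p,1-p,t\}$,
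\begin{equation}\label{est}
0\le w_p\le L\ \text{ in }\Omega,\qquad 0\le w_t\le C_T\min\{1,\ d^{-2}w_p\}\ \text{ a.e. for }t\le T.
\end{equation}
In particular $w$ extends continuously to $p=0$ and $p=1$.
\end{lemma}
\begin{proof}
Let $M=2\max|c|$. Choose a smooth nonincreasing $\beta_\ep$ that vanishes on $[a+\ep,b-\ep]$ and has $\beta_\ep(a)=-\beta_\ep(b)=M$. Solve $\PP w=\beta_\ep(w)$ for $\ep<p<1-\ep$, with zero Neumann data and $w(\cdot,0)=a$. The constants $a$ and $b$ are a subsolution and a supersolution. So a classical solution exists, with $a\le w\le b$ and $|\PP w|\le M$.

The function $z=w_t$ solves $(\PP-\beta_\ep')z=0$ with initial value $ca+M\in[0,2M]$. Hence $0\le z\le2Me^{Mt}$. The function $y=w_p$ vanishes on the parabolic boundary and solves
\begin{equation}\label{weq}
y_t-Ay_{pp}-(B+A')y_p-(c+B'+\beta_\ep')y=\delta w>0,
\end{equation}
so $y\ge0$. For fixed $p'>0$, interior estimates bound $y$ on $[p',1-p']\times[0,\infty)$ uniformly in $\ep$. If $p'$ is small and $C$ is large, then $C(2-p/p')$ is a supersolution of \eqref{weq} for $p<p'$, because $B(0)+A'(0)=\la_2>0$. The side $p=1$ is handled in the same way. Thus $y\le L$.

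Now fix $(p^*,t^*)$ with $t^*\le T$, and let $x^*$ and $d$ be the corresponding values. On $Q=\{|x-x^*|<1,\ t^*-d<t\le t^*\}$ we have
\[
(\PP-\beta_\ep')w_x=\widetilde B_xw_x+p(1-p)\delta w\ge-C_0d^{-1}w_x+d/C_0 .
\]
Hence $Y=e^{C_0(t-t^*+d)/d}w_x\ge0$ satisfies $(\PP-\beta'_\ep)Y\ge d/C_0$. The function $\zeta=(x-x^*)^2+(t^*-t)/d$ satisfies $(\PP-\beta_\ep')\zeta\ge-C/d$ and is at least $1$ on the parabolic boundary of $Q$. By comparison,
\[
z\le 2Me^{MT}(\zeta+Cd^{-2}Y)\quad\text{in }Q.
\]
At $(p^*,t^*)$ this gives $z\le C_Td^{-2}w_p$.

As $\ep\to0$, a subsequence converges weakly in $W^{2,1}_{q,\rm loc}$ and locally uniformly. On compact sets where the limit exceeds $a$, the penalty term is eventually nonpositive. On compact sets where the limit is below $b$, it is eventually nonnegative. So the limit satisfies \eqref{dop} and \eqref{est}.
\end{proof}

Our first result is the decoupling.

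\begin{theorem}\label{thm:split}
The system \eqref{sys} has a unique solution in $\mathcal W^3$, and
\[
v_1-v_0=w^+\le w^-=v_0-v_{-1}.
\]
\end{theorem}
\begin{proof}
Comparison gives $w^+\le w^-$. Derivatives vanish a.e. on level sets, so $\PP w^\pm=f^\pm-g^\pm$, where
\[
f^\pm=-ca\one_{\{w^\pm=a\}}\ge0,\qquad g^\pm=cb\one_{\{w^\pm=b\}}\ge0 .
\]
Let $\PP v_0=g^++f^-$ with $v_0(\cdot,0)=0$. Put $v_1=v_0+w^+$ and $v_{-1}=v_0-w^-$. Then $\PP v_1=f^++f^-$ and $\PP v_{-1}=g^++g^-$. Since $w^+\le w^-$, the first sum vanishes off $\{w^+=a\}$ and the second vanishes off $\{w^-=b\}$. Hence \eqref{sys} holds.

Let $v$ and $\bar v$ be two solutions, and put $\bar v_i^\ep=(1-\ep)\bar v_i+\ep(i+\Lambda)$. This triple satisfies all the constraints strictly, and $\PP\bar v_i^\ep\ge\ep$. Suppose that $e^{-Mt}(v_i-\bar v_i^\ep)$ has a positive maximum over $i$, $p$ and $t\le T$. It is attained with $0<p<1$ and $t>0$. No constraint in the equation for $v_i$ is active there, since otherwise a neighbouring index would give a larger value. So $\PP(v_i-\bar v_i^\ep)\le-\ep$ nearby, which contradicts the maximum principle. Letting $\ep\to0$ gives $v\le\bar v$, and by symmetry $v=\bar v$.
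\end{proof}

The next lemma is stated at $p=0$ and holds in the same way at $p=1$. Put $\eta_0=\min\{\la_1,\la_2\}/(8\kappa)$.

\begin{lemma}\label{lem:side}
Let $\PP u=0$ in $(0,p')\times J$, where $J$ is an open interval, and let $|u|\le C_0e^{\eta_0/p}$.

{\rm(a)} Then $u\in C^\infty([0,p')\times J)$, with local bounds that depend on $u$ only through $C_0$.

{\rm(b)} If $t^*\in J$ and $u>0$ for $p>0$, $t\le t^*$, then $u(0,t^*)>0$.
\end{lemma}
\begin{proof}
(a) On a box of size $p^2\times p^2$ around $(p,t)$, the rescaled equation is uniformly parabolic with uniformly smooth coefficients. Hence $u_n=\p_p^nu$ satisfies $|u_n|\le C_np^{-2n}e^{\eta_0/p}$, locally uniformly in $t$. It also satisfies
\begin{equation}\label{Pn}
\PP_nu_n:=\big(\p_t-A\p_{pp}-(B+nA')\p_p-c_n\big)u_n=\sum_{j<n}c_{nj}u_j,
\end{equation}
where $c_n$ and $c_{nj}$ are polynomials in $p$.

Take $t'<t''<t'''$ in $J$. Let $\eta(t)$ be either $2\eta_0$ or $\eta_1(t)=2\eta_0\big((t''-t)^+/(t''-t')\big)^2$. For $t\ge t'$ we have $\kappa\eta\le\la_2/4$ and $|\eta'|\le C\sqrt\eta$. So for small $p$,
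\[
e^{-\eta/p}\,\PP_ne^{\eta/p}\ge\frac{\eta'}p+\frac{\la_2\eta}{2p^2}-C\ge-C'.
\]
Assume inductively that the $u_j$ with $j<n$ are bounded for $t'\le t\le t'''$. Since $u_n=o(e^{2\eta_0/p})$ as $p\to0$, the maximum principle gives
\[
|u_n|\le Ce^{C(t-t')}\big(e^{\eta_1(t)/p}+\ep e^{2\eta_0/p}\big)
\]
for small $p$, with $C$ independent of $\ep>0$. So $u_n$ is bounded for $t''\le t\le t'''$. The three times were arbitrary, which completes the induction. The equation then bounds the time derivatives.

(b) Let $p''$ and $h$ be small. Then $\ep\big(p+\frac{\la_2}2(t-t^*+h)\big)$ is a subsolution in $(0,p'')\times(t^*-2h,t^*]$. For small $\ep$ it lies below $u$ on $p=p''$ and on $t=t^*-2h$. Hence $u(0,t^*)\ge\ep\la_2h/2$.
\end{proof}

\section{Free boundaries and trading regimes}

With the conventions $\sup\emptyset=0$ and $\inf\emptyset=1$, the four boundaries of \cite{GPX} are
\begin{align*}
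p_{1,0}(t)&=\sup\{p\in(0,1):w^+(p,t)=a\},& p_{0,1}(t)&=\inf\{p\in(0,1):w^+(p,t)=b\},\\
p_{0,-1}(t)&=\sup\{p\in(0,1):w^-(p,t)=a\},& p_{-1,0}(t)&=\inf\{p\in(0,1):w^-(p,t)=b\}.
\end{align*}
The curve $p_{i,j}$ bounds the region where position $i$ is exchanged for position $j$. Define four times, possibly infinite:
\begin{align*}
t_1&=\inf\{t>0:p_{0,1}(t)<1\},& T_1&=\inf\{t>0:p_{1,0}(t)=0\},\\
t_0&=\inf\{t>0:p_{0,-1}(t)>0\},& T_0&=\inf\{t>0:p_{-1,0}(t)=1\}.
\end{align*}
The \emph{active intervals} of $p_{1,0}$, $p_{0,1}$, $p_{-1,0}$, $p_{0,-1}$ are $(0,T_1)$, $(t_1,\infty)$, $(0,T_0)$, $(t_0,\infty)$, respectively. Put
\[
\Delta=\la_2(\mu_1-\rho)-\la_1(\rho-\mu_2)+(\mu_1-\rho)(\rho-\mu_2),
\]
and let $\gamma=0.6388\ldots$ be the positive root of
\begin{equation}\label{gamma}
\gamma^3\int_{-\infty}^\gamma e^{-x^2/2}\,dx=(1-\gamma^2)e^{-\gamma^2/2}.
\end{equation}

The main result is the following.

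\begin{theorem}\label{thm:main}
{\rm(i)} There is a critical fee $K^*$, depending only on $\LL$, such that the finite ones among the positive times $t_0,t_1,T_0,T_1$ are exactly those listed in Table \ref{tab}. It satisfies
\[
0<K^*\le\frac{\rho-\mu_2}{2\la_2+\rho-\mu_2},
\]
with equality if and only if $\Delta=0$.

{\rm(ii)} The four boundaries are continuous on $(0,\infty)$, and
\[
0\le p_{0,-1}\le p_{1,0}<p_0<p_{-1,0}\le p_{0,1}\le1 .
\]
We have $p_{0,-1}(t)<p_{1,0}(t)$ exactly for $t<T_1$, and $p_{-1,0}(t)<p_{0,1}(t)$ exactly for $t<T_0$. Each of these two pairs has a common limit as $t\to\infty$.

{\rm(iii)} On their active intervals the boundaries are $C^\infty$, with $p_{1,0}',p_{0,1}'<0$ and $p_{-1,0}',p_{0,-1}'>0$. The boundary $p_{1,0}$ or $p_{0,1}$ is real analytic at a point $t$ of its active interval if and only if $t\notin\{t_1,T_1\}$. The same holds for $p_{-1,0}$ and $p_{0,-1}$ with $\{t_0,T_0\}$.

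{\rm(iv)} Each boundary is $C^\infty$ up to any finite positive endpoint of its active interval, and its one-sided slope there is not zero. It is constant on the other side, so it has a corner.

{\rm(v)} As functions of $\sqrt t$, the boundaries $p_{1,0}$ and $p_{-1,0}$ are $C^\infty$ up to $0$ and are not analytic at $0$. They equal
\[
p_0\mp\gamma\,\frac{(\mu_1-\mu_2)p_0(1-p_0)}{\sigma}\sqrt t+O(t),
\]
with the upper sign for $p_{1,0}$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}\hline
parameters & finite times & trades made far from maturity\\\hline
$K<K^*$ & $t_0,\ t_1$ & all four\\\hline
$K=K^*,\ \Delta>0$ & $t_1$ & all except opening a short position\\\hline
$K>K^*,\ \Delta>0$ & $t_1,\ T_1$ & purchases only\\\hline
$K=K^*,\ \Delta<0$ & $t_0$ & all except opening a long position\\\hline
$K>K^*,\ \Delta<0$ & $t_0,\ T_0$ & sales only\\\hline
$K\ge K^*,\ \Delta=0$ & none & closing trades only\\\hline
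\end{tabular}
\caption{The trading regimes}\label{tab}
\end{table}

\begin{corollary}
All four boundaries are $C^1$ on $(0,\infty)$ if and only if $\Delta=0$ and $K\ge K^*$. They are mutually separated for all $t>0$ if and only if $\Delta=0$ or $K\le K^*$.
\end{corollary}

For example, let $\mu_1-\rho=\rho-\mu_2=0.1$ and $\la_1=\la_2=5$. Then $\Delta>0$ and $K^*<1/101$ for every $\sigma$. With a fee of one percent, $p_{0,-1}=p_{1,0}=0$ for all large $t$. Far from maturity the trader then never sells, however strong the evidence of a bear market.

Theorem \ref{thm:main} follows from Propositions \ref{prop:smooth}, \ref{prop:fee}, \ref{prop:an}, \ref{prop:ends} and \ref{prop:nonan}, together with the reflection. Except in Lemma \ref{lem:arch} and Proposition \ref{prop:fee}, we work under \eqref{signs} and write
\[
w=w^+,\qquad z=w_t,\qquad \ell=p_{1,0},\qquad r=p_{0,1}.
\]
By \eqref{est}, $\ell$ and $r$ are nonincreasing. In $\CC=\{(p,t)\in\Omega:\ell(t)<p<r(t)\}$ we have $\PP w=0$.

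\begin{lemma}\label{lem:nondeg}
There is $\theta_0>0$ with the following property. Let
\[
Q=(p^*-h,p^*+h)\times\big((t^*-h^2)^+,t^*\big]\subset\Omega,\qquad |p^*-p_0|\ge2h .
\]
If $p^*<p_0$ and $w-a\le\theta_0h^3$ in $Q$, then $w(p^*,t^*)=a$. If $p^*>p_0$ and $b-w\le\theta_0h^3$ in $Q$, then $w(p^*,t^*)=b$.
\end{lemma}
\begin{proof}
The operator $\PP+c$ has no zero order term. In the first case, $(\PP+c)w\le cw\le-\theta h$ on $Q\cap\{w>a\}$. For small $\theta_0$, the function
\[
w-a-\theta_0h\big((p-p^*)^2+t^*-t\big)
\]
is a subsolution on this set and is nonpositive on its parabolic boundary. So $w(p^*,t^*)=a$. The second case is the same with $b-w$ in place of $w-a$. There we take $\theta_0<b-a$, so that $Q$ cannot reach $t=0$.
\end{proof}

\begin{proposition}\label{prop:smooth}
We have $t_1,T_1>0$ and $z>0$ in $\CC$. On $(0,\infty)$ the functions $\ell$ and $r$ are continuous, and $\ell<p_0<r$. On its active interval, $s\in\{\ell,r\}$ is $C^\infty$, the function $w|_{\CC}$ is smooth up to $p=s(t)$, and on this curve
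\begin{equation}\label{stefan}
Aw_{pp}=-cw,\qquad s'=\frac{Az_p}{cw}<0 .
\end{equation}
Moreover, with $d_s=\min\{s,1-s,|s-p_0|,t\}$,
\begin{equation}\label{poly}
|s^{(n)}(t)|\le C_{n,T}\,d_s(t)^{-10n}\qquad(t\le T).
\end{equation}
\end{proposition}
\begin{proof}
We have $w\le a+Ct$ for small $t$. This gives $t_1>0$ and, by Lemma \ref{lem:nondeg}, $T_1>0$.

If $w(p,t)=a$, then $w=a$ on $(0,p]\times[0,t]$, so $-ca\ge0$ there. Thus $\ell\le p_0$. Suppose $\ell(t^*)=p_0$. Then $\ell=p_0$ on $(0,t^*]$, and $w-a$ is a positive supersolution just to the right of $p_0$. Hopf's lemma then contradicts the continuity of $w_p$. The same argument, applied to $b-w$ at later times, gives $r>p_0$.

If $z$ vanished at $(p^*,t^*)\in\CC$, the strong maximum principle would give $z=0$ on $\{p_0\}\times(0,t^*]\subset\CC$. Then $w(p_0,t^*)=a$, which is false.

By \eqref{est}, $w$ is nonincreasing along short segments of direction $(-Cd^{-2},1)$. Follow such segments forward from $\{w=a\}$ and backward from $\{w=b\}$. This shows that $\ell$ and $r$ have no jumps. It also shows that on its active interval $s$ is locally Lipschitz, with $|s'|\le Cd_s^{-2}$.

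Again by \eqref{est}, $z$ tends to $0$ on the free boundary, since $w_p$ does. So $Z(\xi,t)=z(s(t)+\xi,t)$ solves
\[
Z_t=AZ_{\xi\xi}+(B+s')Z_\xi+cZ,\qquad Z(0,t)=0,
\]
on one side of $\xi=0$. Boundary $W^{2,1}_q$ estimates make $Z_\xi$ H\"older continuous up to $\xi=0$. Therefore $w_{pt}$ and $w_{pp}=(z-Bw_p-cw)/A$ extend continuously to the curve, where $w_{pp}=-cw/A\ne0$. Differentiating $w_p(s(t),t)=0$ gives the formula for $s'$, which is thus H\"older continuous. If $s'\in C^{(n+\alpha)/2}$, Schauder estimates give $Z_\xi(0,\cdot)\in C^{(n+1+\alpha)/2}$, and hence the same for $s'$. So $s$ and $Z$ are smooth, and so is $w$. Hopf's lemma for $z$ gives $s'<0$.

To prove \eqref{poly} at $t^*$, let $d$, $A^*$, $c^*$ be the values of $d_s$, $A(s)$, $c(s)$ at $t^*$, and let $h=\theta d^{10}$. Measure time in units of $h$, space in units of $\sqrt{A^*h}$, and $Z$ in units of $c^*$. On the unit box, the functions $A/A^*$, $c/c^*$, their reciprocals, $\sqrt{h/A^*}\,B$ and $hc$ have bounded derivatives of all orders in the rescaled $p$. The rescaled speed $\sqrt{h/A^*}\,s'$ is bounded. So is $Z/c^*$, because $|w_{pp}|\le Cd^{-2}$ gives
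\[
Z\le Cd^{-2}w_p\le Cd^{-4}|\xi|\le Cd .
\]
By \eqref{stefan}, the rescaled speed is $Ac^*/(A^*cw)$ times the rescaled $Z_\xi(0,t)$. The bootstrap therefore gives bounds independent of $d$, and scaling back gives \eqref{poly}.
\end{proof}

We turn to the critical fee, and for this we take $\delta,a,b>0$. Put
\[
m=\frac1A\exp\int_{p_0}^p\frac BA,\qquad\text{so that}\qquad m\LL u=(Amu')'+cmu .
\]
Both $m$ and $Am$ tend to $0$ at $p=0$ and $p=1$.

By an \emph{arch} we mean a positive, nondecreasing, Lipschitz function $u$ on a nondegenerate interval $[\underline p,\overline p]\subset[0,1]$ such that $\LL u=0$ inside and $Amu'\to0$ at both ends. Its \emph{height} is $u(\overline p)/u(\underline p)$. From $(Amu')'=-cmu$ we see that $\underline p<p_0<\overline p$ and that $u'>0$ inside.

\begin{lemma}\label{lem:arch}
{\rm(a)} Either two arches are proportional on the same interval, or the interval of one lies in the interior of the interval of the other. In the second case the inner arch has the smaller height.

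{\rm(b)} Let $g(p)=\la_2+(\rho-\mu_2)p$. Every arch has height at most $g(\overline p)/g(\underline p)$. If $\Delta>0$ then $\overline p<1$, and if $\Delta<0$ then $\underline p>0$. If $\Delta=0$, then $g$ is an arch on $[0,1]$.
\end{lemma}
Here the interior of $[\underline p,\overline p]$ always means $(\underline p,\overline p)$.

\medskip
\begin{proof}
(a) The Wronskian $Am(u_1u_2'-u_1'u_2)$ is constant on the common interval. If it is zero, the arches are proportional there, so $Amu_1'$ and $Amu_2'$ vanish at the same ends. Otherwise we may assume it is positive. Then $Amu_2'$ is bounded away from zero on the common interval, which therefore contains no end of $u_2$. Also $u_2'/u_2>u_1'/u_1$ there, which compares the heights.

(b) A computation gives $\LL g=\Delta p$. So $F=Am(gu'-g'u)$ satisfies $F'=-\Delta pmu$ and is monotone. At an end of the arch, $F=-Amg'u$. This is zero if the end is $0$ or $1$, and negative otherwise. Hence $F\le0$, that is, $u'/u\le g'/g$. If $\Delta>0$, then $F(\overline p)<F(\underline p)\le0$, so $\overline p<1$. If $\Delta<0$, then $F(\underline p)<F(\overline p)\le0$, so $\underline p>0$.
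\end{proof}

\begin{proposition}\label{prop:fee}
Up to a constant factor, exactly one arch has an end in $\{0,1\}$. Let $\Gamma^*$ be its height. Then parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main} hold with
\[
K^*=\frac{\Gamma^*-1}{\Gamma^*+1}.
\]
\end{proposition}
\begin{proof}
By \eqref{est} and its reflection, $w^\pm(\cdot,t)$ converges monotonically and uniformly on $[0,1]$ as $t\to\infty$. Since $\PP w^\pm$ is bounded, interior estimates show that the limit $u^\pm$ is a stationary solution of \eqref{dop} and lies in $C^1(0,1)$. It is not constant, because $c$ changes sign. Hence $u^\pm$ is an arch on the closure $[\underline p,\overline p]$ of $\{a<u^\pm<b\}$. Its height is at most $b/a$, with equality if both ends lie in $(0,1)$. Uniform convergence and Lemma \ref{lem:nondeg} show that the two boundaries of $w^\pm$ tend to $\underline p$ and $\overline p$.

Apply this first to a fee with $b/a>g(1)/g(0)$. By Lemma \ref{lem:arch}(b), the resulting arch has an end in $\{0,1\}$. By Lemma \ref{lem:arch}(a), such an arch is unique up to a factor and is higher than all the others. We call it maximal. Lemma \ref{lem:arch}(b) gives $1<\Gamma^*\le g(1)/g(0)$, with equality exactly when $\Delta=0$. This is the stated bound on $K^*$.

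Now let $K$ be arbitrary. If $K<K^*$, the arches $u^\pm$ are not maximal. Both then have $0<\underline p<\overline p<1$ and height $b/a$, so they coincide. If $K\ge K^*$, both are maximal, since any other arch has height below $\Gamma^*\le b/a$. There are then three cases.
\begin{itemize}
\item If $\Delta>0$, then $\underline p=0$ and $\overline p<1$. So $u^\pm(1)=b$ and $u^\pm(0)=b/\Gamma^*$.
\item If $\Delta<0$, then $\underline p>0$ and $\overline p=1$. So $u^\pm(0)=a$ and $u^\pm(1)=a\Gamma^*$.
\item If $\Delta=0$, then $[\underline p,\overline p]=[0,1]$. Comparison with the stationary solutions $ag/g(0)$ and $bg/g(1)$ gives $u^+(0)=a$ and $u^-(1)=b$.
\end{itemize}
In every case $\underline p$ and $\overline p$ are the same for $w^+$ and $w^-$.

By monotonicity, $t_1<\infty$ if and only if $\overline p<1$, and $t_0<\infty$ if and only if $\underline p>0$. If $u^+(0)>a$, then clearly $T_1<\infty$. Conversely, if $T_1<\infty$, Lemma \ref{lem:side} gives $w^+_t(0,t)>0$ for $t>T_1$, so $u^+(0)>a$. Likewise $T_0<\infty$ if and only if $u^-(1)<b$. This gives Table \ref{tab}.

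The weak ordering in (ii) follows from $w^+\le w^-$. For $t<t'<T_1$ we have
\[
p_{0,-1}(t)\le p_{0,-1}(t')\le p_{1,0}(t')<p_{1,0}(t),
\]
while both boundaries vanish for $t\ge T_1$. The other pair is symmetric.
\end{proof}

\begin{proposition}\label{prop:an}
The functions $\ell$ and $r$ are real analytic at every $\bar t\in(0,\infty)\setminus\{t_1,T_1\}$.
\end{proposition}
\begin{proof}
Let $I=(\ell(\bar t),r(\bar t))$. Let $e_j$ be the ends of $I$ that lie in $(0,1)$, let $n$ be their number, and let $s_j$ be the corresponding boundaries. Any other boundary is constant near $\bar t$, so we may assume $n\ge1$. By Proposition \ref{prop:smooth} and Lemma \ref{lem:side}, $z$ is smooth on $\overline{\CC}$ for $t$ near $\bar t$.

Choose $\chi_j\in C_c^\infty(0,1)$ with disjoint supports and equal to $1$ near $e_j$. For $y\in I$ put
\[
\zeta_j(t)=s_j(t)-e_j,\qquad \Theta=y+\sum_j\chi_j(y)\zeta_j(t),\qquad Z(y,t)=z(\Theta,t).
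\]
Then $Z(e_j,t)=0$. By \eqref{stefan}, there are functions $k_j$, analytic near $0$, such that
\begin{align*}
Z_t&=\frac{A(\Theta)}{\Theta_y}\Big(\frac{Z_y}{\Theta_y}\Big)_y
+\frac{B(\Theta)+\sum_j\chi_jk_j(\zeta_j)Z_y(e_j)}{\Theta_y}Z_y+c(\Theta)Z,\\
\zeta_j'&=k_j(\zeta_j)Z_y(e_j).
\end{align*}
Write this autonomous system as $X'=F(X)$, where $X=(Z,\zeta)$.

Let $H=L^2(I,m\,dy)$ and $V=\{\phi\in H:\sqrt A\phi'\in H,\ \phi(e_j)=0\}$. The closed form $\int_I(A\phi'\psi'-c\phi\psi)m$ on $V$ realizes $\LL$ as a self-adjoint operator, bounded above, with domain $D$. Every $\phi\in C^2(\bar I)$ with $\phi(e_j)=0$ lies in $D$. Indeed, for $\psi\in V$ the function $m\phi'\psi$ is integrable, while $1/A$ is not integrable near $0$ or $1$. So at a degenerate end the boundary term $Am\phi'\psi$ tends to zero along a sequence. Thus $X$ is a smooth curve in $D\times\mathbb R^n$.

For $J=(\bar t-h,\bar t+h)$ put
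\[
E_0=L^2(J;H\times\mathbb R^n),\qquad E_1=H^1(J;H\times\mathbb R^n)\cap L^2(J;D\times\mathbb R^n).
\]
Then $E_1$ embeds in $C(\bar J;V\times\mathbb R^n)$. Let $E_1^0$ be the subspace of functions vanishing at $\bar t-h$.

The first component of $F$ equals $\LL Z$ off the supports of the $\chi_j$. On those supports, the norms of $D$ and $V$ control the $H^2$ and $H^1$ norms. The only terms that are nonlinear in $Z$ contain the product of $Z_y(e_j)\in L^2(J)$ and $\chi_jZ_y\in C(\bar J;H)$. All coefficients are analytic in $\zeta$. So for small $h$ the map $F:E_1\to E_0$ is real analytic near $X$.

By the spectral theorem, $\p_t-(\LL,0):E_1^0\to E_0$ is invertible, uniformly for $h\le1$. The operator $R=F'(X(\bar t))-(\LL,0)$ involves only $\chi_j\p_y$, the traces of $\p_y$ at $e_j$, and bounded terms. Interpolation gives, for every $\ep>0$,
\[
\|RY\|_{H\times\mathbb R^n}\le\ep\|Y\|_{D\times\mathbb R^n}+C_\ep\|Y\|_{H\times\mathbb R^n}.
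\]
Moreover $\|Y\|_{E_0}\le2h\|Y\|_{E_1}$ on $E_1^0$, and $F'(X(t))\to F'(X(\bar t))$ in operator norm as $t\to\bar t$. A Neumann series now shows that $\p_t-F'(X(\cdot)):E_1^0\to E_0$ is invertible for small $h$.

By the analytic implicit function theorem, for $\vartheta$ near $1$ the equation $Y'=\vartheta F(Y)$ has a unique solution near $X$ in $X+E_1^0$, and it is analytic in $\vartheta$. The function $X\big(\bar t-h+\vartheta(t-\bar t+h)\big)$ is such a solution. Evaluating it at $t=\bar t$ shows that $\vartheta\mapsto\zeta(\bar t+(\vartheta-1)h)$ is analytic.
\end{proof}

At an endpoint of an active interval, $w$ is the sum of a smooth function and a thin boundary layer. The next lemma supplies the smooth function at $t_1$ and at $T_1$.

\begin{lemma}\label{lem:outer}
{\rm(a)} If $t_1<\infty$, there is a smooth solution $W$ of $\PP W=0$ on $(p_0,1]\times(0,\infty)$ that equals $w$ for $t\le t_1$. At $(1,t_1)$ we have $W=b$, $W_t>0$ and $W_p>0$.

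{\rm(b)} If $T_1<\infty$, there are $\nu_3\in(0,\la_2)$ and a smooth function $W$ near $(0,T_1)$ that equals $w$ where $p\ge\nu_3(T_1-t)\ge0$. At $(0,T_1)$ the function $\PP W$ vanishes to infinite order, $W=a$, and $0<W_t\le\nu_3W_p$.
\end{lemma}
\begin{proof}
(a) Let $\PP E=cb\one_{\{w=b\}}$ with $E(\cdot,0)=0$, and put $W=w+E$. Lemma \ref{lem:side} gives the smoothness and $W_t(1,t_1)>0$. Continuity gives $W(1,t_1)=b$. Suppose $W_p(1,t_1)=0$. Since $W_p\ge0$ for $t\le t_1$, we would have $W_{pt}\le0$ and $W_{pp}\le0$ at this point. But the differentiated equation gives $W_{pt}=-\la_1W_{pp}+\delta b>0$ there, a contradiction.

(b) Put $\tau=T_1-t$. We first show that $\ell$ arrives at $0$ with speed below $\la_2$. Fix $\theta$ with $cw\le-2\theta$ for $p\le p_0/2$. Choose $\nu_1\in(0,\la_2)$ and $p'\le p_0/2$ with $2L(B-\nu_1)\le\theta$ on $[0,p']$. For $t^*<T_1$ close to $T_1$, put $\ell^*=\ell(t^*)$ and $\eta=(\ell^*)^{3/2}$, and define
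\[
\bar w=a+\varphi\big(p-\ell^*+\nu_1(t-t^*)\big),\qquad
\varphi(y)=\begin{cases}2Ly^+,&|y|\ge\eta,\\ L(y+\eta)^2/(2\eta),&|y|\le\eta.\end{cases}
\]
In $(0,p')\times(t^*,T_1]$ we have $\bar w_{pp}\neq0$ only where $p\le2\ell^*$. Hence
\[
(\PP+c)\bar w\ge-\theta-4\kappa L\sqrt{\ell^*}\ge-2\theta .
\]
On the other hand $(\PP+c)w\le-2\theta$ where $w>a$. The bound $w_p\le L$ gives $w\le\bar w$ on $t=t^*$ and on $p=p'$, so $w\le\bar w$ throughout. Since $w(p,T_1)>a$ for all $p>0$, we obtain $\ell^*-\eta\le\nu_1(T_1-t^*)$. Thus $\limsup_{\tau\downarrow0}\ell/\tau\le\nu_1$.

Fix $\nu_1<\nu_2<\nu_3<\la_2$. For small $\tau'$, the region $G=\{\nu_2\tau<p<p',\ 0<\tau<\tau'\}$ lies in $\CC$. Interior estimates on boxes of size $p^2\times p^2$ give $|\p_p^nw|\le C_n\tau^{-2n}$ on the edge $p=\nu_2\tau$. The rest of the parabolic boundary of $G$ lies in a compact subset of $\CC$. Put
\[
\Phi_n=\tau^{-2n}\exp\big(-(p-\nu_2\tau)\tau^{-3/2}\big).
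\]
With $\PP_n$ as in \eqref{Pn},
\[
\frac{\PP_n\Phi_n}{\Phi_n}=\tau^{-3/2}\Big(B+nA'-\nu_2-\frac32\Big(\frac p\tau-\nu_2\Big)\Big)+\frac{2n}\tau-\frac A{\tau^3}-c_n .
\]
The right side is at least $1$ if $p/\tau-\nu_2\le(\la_2-\nu_2)/3$ and $\tau$ is small. Elsewhere in $G$, both $\Phi_n$ and $\PP_n\Phi_n$ are bounded. So $\PP_n\Phi_n\ge\Phi_n-C_n$ in $G$. Induction in \eqref{Pn}, with barriers $C(\Phi_n+e^{Ct})$, gives $|\p_p^nw|\le C_n(1+\Phi_n)$.

All derivatives of $w$ are therefore bounded in the convex set $G\cap\{p>\nu_3\tau\}$. So $w$ extends from this set to a smooth function $W$ on $\mathbb R^2$ \cite[Ch.~VI]{St}. Since $\PP W=0$ on the set, $\PP W$ vanishes to infinite order at its vertex $(0,T_1)$. At the vertex $W=a$. Also $W_t\le\nu_3W_p$ there, because $W\ge a$ on $p=\nu_3\tau$.

Finally, take $C$ large and then shrink $\tau'$ so that $C\tau'\le\frac12$. The function $\ep(1-\Phi_0-C(\tau'-\tau))$ is a subsolution in $G$ and is nonpositive on the edge. For small $\ep$ it lies below $z$ on the rest of the parabolic boundary. Hence $z\ge\ep(\frac12-\Phi_0)$ in $G$, and $W_t(0,T_1)\ge\ep/2$.
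\end{proof}

\begin{proposition}\label{prop:ends}
The function $\ell$ is $C^\infty$ in $\sqrt t$ up to $0$, and $\ell=p_0-\gamma\sqrt{2A(p_0)t}+O(t)$. If $t_1<\infty$, then $r\in C^\infty([t_1,\infty))$ and $r'(t_1+)<0$. If $T_1<\infty$, then $\ell\in C^\infty((0,T_1])$ and $-\la_2<\ell'(T_1-)<0$.
\end{proposition}
\begin{proof}
We treat the three endpoints together, with the following notation.
\[
\begin{array}{c|ccccccccc}
\text{case}&\tau&y&s&u&U&f&y^*&(i,k)&Q\\\hline
\rm I&\sqrt t&p&\ell&w-a&W-a&-ca&p_0&(1,3)&0<y<1\\
\rm II&t-t_1&1-p&1-r&b-w&b-W&cb&\nu\tau&(2,2)&0<y<y'\\
\rm III&T_1-t&p&\ell&w-a&W-a&-ca&\nu\tau&(2,2)&0<y<\nu_4\tau
\end{array}
\]
The region $Q$ is always restricted to small $\tau>0$. In cases II and III, $W$ comes from Lemma \ref{lem:outer} and $\nu>0$ is the value of $W_t/W_p$ at the corner. We take $y'$ small and $\nu_4\in(\nu_3,\la_2)$. In case I we use that $\LL$ maps affine functions of $p$ to affine functions, and take
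\[
W=e^{t\LL}a=a+a\delta(p-p_0)t+O(t^2).
\]

In $Q$ we have $u\ge0$ and $\PP u\ge-f$, with equality where $u>0$. Also $U_y\ge\theta\tau^{k-i}$, and $\PP U+f=O(\tau^N)$ for every $N$. Put $\xi=(y-y^*)/\tau^i$. Then $\tau^{-k}U$ is smooth in $(\xi,\tau)$ up to $\tau=0$, where it equals an increasing affine function $U_0(\xi)$.

\emph{Step 1: the formal expansion.} Fix $N\ge12$. We seek
\[
\Psi=\tau^{-k}U+\sum_{j=0}^N\tau^jV_j(\xi),\qquad \tilde\xi=\sum_{j=0}^N\xi_j\tau^j .
\]
The $V_j$ are to lie in the class $\mathcal R$ of smooth functions on $\mathbb R$ that decay, with all derivatives, faster than any power as $\xi\to+\infty$.

For $V\in\mathcal R$, the expression $\PP(\tau^{k+j}V)$ equals $\tau^{k+j-2}\mathcal M_jV$ plus finitely many higher powers of $\tau$ with coefficients in $\mathcal R$. In case I, with $A_0=A(p_0)$, the operator $\mathcal M_j$ and its decaying null solution $H_j$ are
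\[
\mathcal M_jV=\frac{3+j}2V-\frac\xi2V'-A_0V'',\qquad H_j=\int_\xi^\infty(x-\xi)^{3+j}e^{-x^2/(4A_0)}\,dx .
\]
In cases II and III, with $\omega=\la_1+\nu$ and $\omega=\la_2-\nu>0$ respectively, they are
\[
\mathcal M_jV=-\kappa\nu^2V''-\omega V',\qquad H_j=e^{-\omega\xi/(\kappa\nu^2)} .
\]
In each case $H_j>0$ and $H_j''>0$.

A second null solution $\Pi$, of polynomial growth, is $H_j(-\xi)$ in case I and $1$ otherwise. The Wronskian $\mathsf w$ is a multiple of $e^{-\xi^2/(4A_0)}$ in case I and of $H_j$ otherwise. In all cases $H_j+|H_j'|\le C|\mathsf w|$ for $\xi\ge0$. So for $R\in\mathcal R$, a constant multiple of
\[
\Pi\int_\xi^\infty \frac{H_jR}{\mathsf w}+H_j\int_0^\xi\frac{\Pi R}{\mathsf w}
\]
solves $\mathcal M_jV=R$ in $\mathcal R$. We can therefore choose $V_0,\dots,V_N$ in turn so that $\PP(\sum_j\tau^{k+j}V_j)=O(\tau^{N+1})$ for $\xi$ bounded below. Each $V_j$ contains a free multiple $\alpha_jH_j$, and $V_0=\alpha_0H_0$.

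We choose $\alpha_j$ and $\xi_j$ so that $\Psi$ and $\Psi_\xi$ are $O(\tau^{N+1})$ at $\xi=\tilde\xi$. The function $-U_0/H_0$ is positive exactly to the left of the zero of $U_0$, and tends to $0$ at $-\infty$. Let $\alpha_0>0$ be its maximum, attained at $\xi_0$. Then $U_0+\alpha_0H_0$ has a double zero at $\xi_0$. At order $j\ge1$, the two conditions prescribe
\[
\alpha_jH_j(\xi_0)\qquad\text{and}\qquad \alpha_jH_j'(\xi_0)+\xi_j\alpha_0H_0''(\xi_0)
\]
in terms of quantities already chosen. This determines $\alpha_j$ and $\xi_j$.

In case I we have $U_0=a\delta\xi$, so $\xi_0<0$ and $\xi_0H_0'(\xi_0)=H_0(\xi_0)$. On substituting $\xi_0=-\gamma\sqrt{2A_0}$, this equation becomes \eqref{gamma}.

\emph{Step 2: an approximate solution.} Let $\tilde s=y^*+\tau^i\tilde\xi$. Put $\tilde u=0$ for $y\le\tilde s$. For $y\ge\tilde s$, let $\tilde u$ be $\tau^k\Psi$ minus its first order Taylor polynomial in $y$ at $\tilde s$. This correction and its image under $\PP$ are $O(\tau^N)$. So $\tilde u\in W^{2,1}_{\infty,\rm loc}(Q)$, and
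\[
\PP\tilde u+f=O(\tau^N)\ \text{ for }y>\tilde s,\qquad \PP\tilde u+f=f>0\ \text{ for }y<\tilde s .
\]
For $\xi$ above a large constant, $\tilde u_y>0$ because $U_y\ge\theta\tau^{k-i}$. For bounded $\xi$, we have $\Psi_{\xi\xi}\to\alpha_0H_0''>0$ as $\tau\to0$. Hence $\tilde u\ge0$ in $Q$, and
\begin{equation}\label{quad}
\tilde u\ge\theta\tau(y-\tilde s)^2\qquad\text{for }0\le y-\tilde s\le\tau^2 .
\end{equation}

\emph{Step 3: comparison.} We have $\PP(u-\tilde u)\le C\tau^N$ where $u>\tilde u$, and $\PP(\tilde u-u)\le C\tau^N$ where $\tilde u>u$. We claim that
\begin{equation}\label{close}
|u-\tilde u|\le C\tau^N\quad\text{in }Q.
\end{equation}
In cases I and II, $u-\tilde u\to0$ uniformly as $\tau\to0$. In case II the difference is $O(\tau^N)$ on $y=y'$, because $W-w$ is smooth there and vanishes for $t\le t_1$. In both cases $\PP\tau^N\ge\tau^N$ for small $\tau$, and \eqref{close} follows.

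In case III the difference is $O(\tau^N)$ on $y=\nu_4\tau$, where $u=U$ and $\xi\ge\theta/\tau$. Put $\Phi=\tau^Ne^{-My/\tau}$ with $M=(N+1)/(\la_2-\nu_4)$. Then $\Phi$ is comparable to $\tau^N$ in $Q$, and for small $\tau$,
\[
\frac{\PP\Phi}\Phi=\frac{M(B-y/\tau)-N}\tau-\frac{M^2A}{\tau^2}-c\ge\frac1\tau-C\ge1 .
\]
A large multiple of $\Phi$ dominates $|u-\tilde u|$ on the parabolic boundary of $Q$, which gives \eqref{close}.

\emph{Step 4: the free boundary.} Let $h=\tau^{N/4}$. By \eqref{quad} and \eqref{close}, $u>0$ at $y=\tilde s+h$. On the box of Lemma \ref{lem:nondeg} centred at $y=\tilde s-3h$ we have $\tilde u=0$, so $u\le C\tau^N\le\theta_0h^3$. That lemma gives $u=0$ at $y=\tilde s-3h$. Thus $e=s-\tilde s$ is $O(\tau^{N/4})$.

In particular the distance $d_s$ in \eqref{poly} is at least $\theta\tau^2$, so $|\p_\tau^ne|\le C\tau^{-20n}$. On $[\tau,\tau+\eta]$ we have the interpolation inequality
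\[
|\p_\tau^ne|\le C\big(\eta^{-n}\sup|e|+\eta\sup|\p_\tau^{n+1}e|\big).
\]
Take $\eta=\tau^{20n+21}$ and $N>4n(20n+21)$. Then $\p_\tau^ne\to0$ as $\tau\to0$. Since $\tilde s$ is a polynomial, every derivative of $s$ in $\tau$ has a limit at $0$. The first derivative tends to $\xi_0$ in case I and to $\nu$ in the other cases.
\end{proof}

It remains to show that analyticity fails at the exceptional times. The reason is that boundedness at a degenerate side survives analytic continuation in time.

\begin{lemma}\label{lem:cont}
Let $p^*\in(0,1)$, and let $g_0,g_1$ be holomorphic in a domain $G\subset\mathbb C$. There is a solution $\widehat w$ of $\PP\widehat w=0$ in $(0,1)\times G$, holomorphic in $t$, with $\widehat w=g_0$ and $\widehat w_p=g_1$ at $p=p^*$.

Suppose that $\widehat w$ stays bounded as $p\to0$, uniformly on one nondegenerate segment in $G$. Then $\widehat w$ is smooth up to $p=0$ over every open real interval in $G$. The same holds at $p=1$.
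\end{lemma}
\begin{proof}
Let $\phi=\sum\phi_n(p)\zeta^n$ and $\psi=\sum\psi_n(p)\zeta^n$ solve $\LL u=\zeta u$ with Cauchy data $(1,0)$ and $(0,1)$ at $p^*$. Put $d=\min\{p,1-p\}$. Apply Gronwall's inequality to $(\sqrt{1+|\zeta|}\,u,u_x)$, using \eqref{logit}. For every $\ep>0$, this bounds $\phi$, $\psi$ and their $x$-derivatives by
\[
\exp\big(C\sqrt{1+|\zeta|}\,\log(1/d)+C/d\big)\le\exp(\ep|\zeta|+C_\ep/d).
\]
By Cauchy's estimate on $|\zeta|=n/\ep$, the $n$th coefficients are at most $e^{C_\ep/d}(e\ep/n)^n$. On a compact subset of $G$ we have $|g_0^{(n)}|+|g_1^{(n)}|\le C^{n+1}n^n$. Taking $\ep$ small, we see that
\[
\widehat w=\sum_{n\ge0}\big(\phi_ng_0^{(n)}+\psi_ng_1^{(n)}\big)
\]
converges there and satisfies $|\widehat w|\le e^{C_1/d}$. It has the required Cauchy data. It solves the equation because $\LL\phi_n=\phi_{n-1}$ and $\LL\psi_n=\psi_{n-1}$, with $\phi_{-1}=\psi_{-1}=0$.

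Fix a compact subset of $G$, and hence $C_1$. Suppose it contains the disc $|t-t^*|\le R$, and that $\widehat w$ is bounded as $p\to0$ on one radius of this disc. The two-constants theorem gives
\[
|\widehat w(p,t)|\le Ce^{C_1\omega(t)/p},
\]
where $\omega$ is the harmonic measure of the circle in the slit disc. Since $\omega(t)\to0$ as $t\to t^*$, we have $C_1\omega\le\eta_0$ for $|t-t^*|<2\theta R$, with $\theta$ depending only on $C_1/\eta_0$. Apply Lemma \ref{lem:side} to the real and imaginary parts of $\widehat w$ on each horizontal line of the $t$-plane. It shows that $\widehat w$ is bounded as $p\to0$, uniformly for $|t-t^*|\le\theta R$.

A segment of boundedness can thus be prolonged in steps of fixed length, and from its end a new one can be started in any direction. So boundedness spreads along every polygonal line in $G$. Lemma \ref{lem:side} then gives the smoothness.
\end{proof}

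\begin{proposition}\label{prop:nonan}
If $t_1<T_1$, then $\ell$ is not analytic at $t_1$. If $t_1<T_1<\infty$, then $r$ is not analytic at $T_1$. The function $\ell$ is not analytic in $\sqrt t$ at $0$.
\end{proposition}
\begin{proof}
Suppose that $t_1<T_1<\infty$ and that $r$ is analytic at $T_1$. The Cauchy data of $w$ on $p=r(t)$ are $(b,0)$. By the Cauchy--Kovalevskaya theorem and unique continuation, $w|_{\CC}$ is analytic near $(r(T_1),T_1)$. So for some $p^*\in(p_0,r(T_1))$, the functions $w(p^*,\cdot)$ and $w_p(p^*,\cdot)$ are holomorphic in a disc around $T_1$.

Let $\widehat w$ be given by Lemma \ref{lem:cont}. By unique continuation, $\widehat w=w$ in $\CC$ for real $t$ near $T_1$. In particular $\widehat w$ is bounded as $p\to0$ for $t\ge T_1$. By the lemma, it is smooth up to $p=0$ on both sides of $T_1$. But \eqref{stefan} gives $A\widehat w_{pp}=-ca$ at $(\ell(t),t)$ for $t<T_1$. Letting $t\uparrow T_1$ yields $0=-c(0)a$, which is false.

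The proof for $\ell$ at $t_1$ is the same with the sides exchanged. There $\widehat w$ is bounded as $p\to1$ for $t\le t_1$. The identity $A\widehat w_{pp}=-cb$ at $(r(t),t)$ then fails as $t\downarrow t_1$.

Finally, suppose that $\ell$ is analytic in $\tau=\sqrt t$ at $0$. The function $Y(\xi,\tau)=w(p_0+\tau\xi,\tau^2)$ solves
\[
AY_{\xi\xi}=\tfrac12(\tau Y_\tau-\xi Y_\xi)-\tau BY_\xi-\tau^2cY,
\]
where the coefficients are evaluated at $p_0+\tau\xi$. Its Cauchy data on the analytic curve $\xi=(\ell-p_0)/\tau$ are $(a,0)$. The Cauchy--Kovalevskaya theorem gives a holomorphic solution of this problem near $(\xi_0,0)$.

The operator $\tau\p_\tau$ is invariant under dilations of $\tau$, and the equation is linear. So there is $\theta>0$, independent of small $R$, with the following property: data on a line $\xi=\xi'\in[\xi_0,0]$ that are holomorphic for $|\tau|<R$ give a solution holomorphic for $|\xi-\xi'|<\theta$, $|\tau|<\theta R$. In finitely many steps we reach $\xi=0$. By unique continuation, the solution equals $Y$ to the right of the curve for small $\tau>0$. Together with \eqref{close}, this gives convergent expansions
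\begin{equation}\label{series}
w(p_0,t)=a+\alpha_0H_0(0)\tau^3+\sum_{n\ge4}a_n\tau^n,\qquad w_p(p_0,t)=\sum_{n\ge2}b_n\tau^n .
\end{equation}

Apply Lemma \ref{lem:cont} to these data, with $p^*=p_0$ and
\[
G=\{0<|t|<R,\ -\pi/2<\arg t<3\pi/2\},
\]
where $R<t_1$ is small. For $t>0$ and $p\ge p_0$ we have $\widehat w=w$, which is bounded. Hence $\widehat w$ is smooth up to $p=1$ for $-R<t<0$ as well. By the maximum principle, it is bounded on $[p_0,1)\times[-R/2,0)$.

By \eqref{series}, the Neumann data of $\widehat w$ at $p_0$ belong to $C^{3/2}([-R/2,0])$. Local Schauder estimates for the Neumann problem then give $\widehat w(p_0,\cdot)\in C^{(3+\alpha)/2}([-R/4,0])$ for every $\alpha\in(0,1)$. This contradicts the first series in \eqref{series}, since $\alpha_0H_0(0)>0$.
\end{proof}

\section*{Appendix: Financial background}

In the model of \cite{DZZ,GPX}, the stock price $S$ has volatility $\sigma$. Its expected return is $\mu_1$ in a bull market and $\mu_2$ in a bear market. The market leaves these states at rates $\la_1$ and $\la_2$. The trader sees only prices, from which the conditional probability $p$ of a bull market is computed.

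The trader holds $-1$, $0$ or $1$ share, pays $(1+K)S$ for a purchase and receives $(1-K)S$ for a sale. Gains are discounted at rate $\rho$, and the position must be closed at maturity. Writing the value of position $i$ as $Sv_i(p,t)$ turns the dynamic programming equations into \eqref{sys}; see the appendix of \cite{GPX}. The proofs above use only \eqref{sys}.

The expected discounted price grows at a long-run rate equal to the larger eigenvalue of
\[
\begin{pmatrix}\mu_1-\rho-\la_1&\la_1\\ \la_2&\mu_2-\rho-\la_2\end{pmatrix}.
\]
The smaller eigenvalue is negative and the determinant is $-\Delta$. So $\Delta$ has the sign of this growth rate. Table \ref{tab} thus says that a fee above $K^*$ rules out round trips far from maturity. If in addition $\Delta\ne0$, all trades far from maturity follow the long-run trend.

\end{document}
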